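\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\SHC{S_k^{\mathrm{HC}}}
\def\SHP{S_k^{\mathrm{HP}}}
\def\SST{S_k^{\mathrm{ST}}}
\def\SPM{S_k^{\mathrm{PM}}}
\def\x{\mathbf{x}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\c{\mathbf{c}}
\def\d{\mathbf{d}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\m{\mathbf{m}}
\def\fzero{\mathbf{0}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Bollob\'as--Meir TSP Conjecture\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
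\maketitle

\begin{abstract}
Let $c_k$ be the least constant such that every finite subset of $[0,1]^k$ has a tour in which the $k$-th powers of the edge lengths add up to at most $c_k$.
Bollob\'as and Meir proved in 1992 that $c_k$ is finite and conjectured that $c_k = 2\cdot k^{k/2}$.
Gordeev recently established the asymptotic form $c_k = k^{k/2}\cdot(2+o_k(1))$, by showing that in a suitable tour all edges but two contribute $o_k(k^{k/2})$.

We give a short, self-contained proof of Gordeev's theorem.
The tour is the one that minimizes the sum of squared edge lengths, and the proof consists of one pointwise inequality for this tour, integrated over a cube.
With a little more work, the same inequality gives $c_k \le 2(k+2)\cdot k^{k/2}$ for all $k$, and the conjectured value $c_k = 2\cdot k^{k/2}$ for all $k \ge 4000$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We write $\langle \a,\b\rangle$ for the dot product and $|\a|$ for the Euclidean norm in $\R^k$.
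All point sets $X \subseteq \R^k$ are finite and have at least two elements.
Cycles, paths, trees and matchings \emph{on $X$} are taken in the complete graph with vertex set $X$; if $|X| = 2$, the Hamiltonian cycle consists of two copies of the only edge.
An edge $e = \a\b$ has length $|e| := |\a-\b|$ and midpoint $\m_e := (\a+\b)/2$, and for a collection $E$ of edges we put $S_p(E) := \sum_{e\in E}|e|^p$.

Newman~\cite[Problem~57]{N} showed that each point set in the unit square carries a Hamiltonian cycle $H$ with $S_2(H)\le 4$.
Bollob\'as and Meir~\cite{BM} found a bound of this kind in every dimension.

\begin{theorem}[Bollob\'as and Meir]
Every finite $X\subseteq[0,1]^k$ has a Hamiltonian cycle $H$ with $S_k(H)\le \frac23\cdot 9^k\cdot k^{k/2}$.
\end{theorem}

Let $\SHC$ be the least number that can replace the right-hand side.
Define $\SHP$, $\SST$ and $\SPM$ in the same way for Hamiltonian paths, spanning trees and perfect matchings, requiring $|X|$ to be even in the last case.

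\begin{example}\label{ex:lower}
Two opposite vertices of $[0,1]^k$ are at distance $\sqrt k$. Hence $\SHC\ge 2\cdot k^{k/2}$, and each of $\SHP$, $\SST$, $\SPM$ is at least $k^{k/2}$.
\end{example}

Bollob\'as and Meir expected this example to be extremal for cycles.
Balogh, Clemen and Dumitrescu~\cite{BCD} found a better one for $k=3$ and amended the conjecture accordingly.

\begin{conjecture}[Bollob\'as--Meir conjecture]\label{conj:BM}
$\SHC = 2\cdot k^{k/2}$ for $k\ne3$, and $S_3^{\mathrm{HC}} = 2^{7/2}$.
\end{conjecture}

In~\cite{BCD} the conjectured bound is proved for subsets of $\{0,1\}^k$ when $k$ is large, and it is shown that $\SST = k^{k/2}\cdot(1+o_k(1))$.
For cycles through general sets, the gap between the known bounds stayed exponential in $k$ until Gordeev~\cite[Theorems~1.7 and~1.9]{G} proved that $\SHC\le 2\mathrm e(k+1)\cdot k^{k/2}$ and obtained the following.

\begin{theorem}[Gordeev]\label{thm:G}
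Every finite $X\subseteq[0,1]^k$ has a Hamiltonian cycle whose edges, apart from two longest ones, satisfy $\sum |e|^k = o_k(k^{k/2})$, uniformly in $X$.
Consequently, $\SHC = k^{k/2}\cdot(2+o_k(1))$.
\end{theorem}

The proof in~\cite{G}, the only one we know of, builds the cycle in two phases.
The short edges come from an $S_2$-minimal family of disjoint paths of a carefully chosen size.
They are estimated using an exchange of four edges, a threefold ball packing and Stirling's formula.
The other edges are added greedily and sorted into $O(k\log k)$ length classes, which are then handled with two lemmas of~\cite{BCD} on separated subsets of the cube.

\subsection{New results}

Our main contribution is a simpler proof of Theorem~\ref{thm:G}, which treats all edge lengths at once and quotes no earlier results.
It gives the following explicit statement.

\begin{theorem}\label{thm:main}
Let $X\subseteq[0,1]^k$ be finite, let $H$ be a Hamiltonian cycle on $X$ minimizing $S_2(H)$, and let $e_1,e_2$ be two longest edges of $H$, with $|e_1|\ge|e_2|$.
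Then
\[
\sum_{e\in H\setminus\{e_1,e_2\}}|e|^k\le 200\cdot 0.992^k\cdot k^{k/2}.
\]
\end{theorem}

As no edge is longer than $\sqrt k$, this and Example~\ref{ex:lower} give Theorem~\ref{thm:G}.
The path $H\setminus\{e_1\}$ gives its counterpart for Hamiltonian paths~\cite[Theorem~1.8]{G}.
The method also yields two exact bounds, neither of which is needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:linear}
For every $k\ge1$, the cycle in Theorem~\ref{thm:main} satisfies $S_k(H)\le 2(k+2)\cdot k^{k/2}$.
\end{theorem}

\begin{theorem}\label{thm:exact}
For every $k\ge4000$, the cycle in Theorem~\ref{thm:main} satisfies $S_k(H\setminus\{e_1\})\le k^{k/2}$.
\end{theorem}

A Hamiltonian path is a spanning tree, and a Hamiltonian cycle of even length splits into two perfect matchings.
So Theorem~\ref{thm:exact} and Example~\ref{ex:lower} determine all four constants in high dimensions.

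\begin{corollary}
If $k\ge4000$, then $\SHC = 2\cdot k^{k/2}$ and $\SHP=\SST=\SPM=k^{k/2}$.
In particular, Conjecture~\ref{conj:BM} is true for these $k$.
\end{corollary}

Several ideas below are borrowed.
Volume arguments with balls centered at the midpoints of edges go back to~\cite{BM}.
Minimizing $S_2$ in order to bound $S_k$, letting the balls overlap, and the half-balls used for Theorem~\ref{thm:linear} are all taken from Gordeev~\cite{G}.
The fact that long edges have midpoints near the center of the cube was exploited in~\cite[Lemma~2.4]{BCD}.
Lemma~\ref{lm:exchange} is the classical 2-opt condition~\cite{C}; see~\cite{DMT} for a recent use with powers of distances.
Replacing a ball by a quadratic density is Blichfeldt's method for sphere packings~\cite{B}, and the closest relative of our Lemma~\ref{lm:density} is the centroid argument of~\cite[Proposition~4.3]{G}.
What is new here is that exchanges of two edges suffice, that weighting the edges by $|e|^{-2}$ gives a sharp density bound valid across all lengths, and that this bound can be tested on cubes.

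\subsection{Overview}

Section~\ref{sec:density} contains the density lemma, and Section~\ref{sec:asymp} deduces Theorem~\ref{thm:main} from it.
These two sections are the whole proof of Theorem~\ref{thm:G}.
Theorems~\ref{thm:linear} and~\ref{thm:exact} are proved in Section~\ref{sec:exact}, and Section~\ref{sec:concl} collects some remarks.

\section{Density lemma}
\label{sec:density}

From now on, $H$ is a Hamiltonian cycle on a finite set $X\subseteq\R^k$ minimizing $S_2(H)$.
This property is preserved by translation and scaling.
We fix a direction of travel along $H$, and the notation $\a\b\in H$ means that $\b$ follows $\a$.

\begin{lemma}\label{lm:exchange}
Any two distinct edges $\a\b,\c\d\in H$ satisfy
$\langle\a,\c\rangle+\langle\b,\d\rangle\le\langle\a,\b\rangle+\langle\c,\d\rangle$.
\end{lemma}
\begin{proof}
Reversing the part of $H$ from $\b$ to $\c$ gives a Hamiltonian cycle with $\a\c,\b\d$ in place of $\a\b,\c\d$ (the same cycle, if the two edges are adjacent).
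Hence $|\a-\b|^2+|\c-\d|^2\le|\a-\c|^2+|\b-\d|^2$. Now expand the squares.
\end{proof}

To an edge $e=\a\b$ we attach the function
\[
\varphi_e(\x):=1-\frac{4|\x-\m_e|^2}{|e|^2}=-\frac{4\langle\a-\x,\b-\x\rangle}{|e|^2},
\]
which is positive exactly in the open ball with diameter $e$.

\begin{lemma}\label{lm:density}
For every $\x\in\R^k$ we have $\sum_{e\in H}\max\{\varphi_e(\x),0\}\le2$.
\end{lemma}
\begin{proof}
Translate so that $\x=\fzero$.
Let $\a_1\b_1,\dots,\a_n\b_n$ be the edges $e\in H$ with $\varphi_e(\fzero)>0$; we may assume that $n\ge1$.
Put $w_i:=|\a_i-\b_i|^{-2}$ and $W:=\sum_i w_i$. Then
\begin{align*}
0\le\Bigl|\sum_i w_i\a_i\Bigr|^2+\Bigl|\sum_i w_i\b_i\Bigr|^2
&=\sum_{i,j}w_iw_j\bigl(\langle\a_i,\a_j\rangle+\langle\b_i,\b_j\rangle\bigr)\\
&\le\sum_{i,j}w_iw_j\bigl(\langle\a_i,\b_i\rangle+\langle\a_j,\b_j\rangle\bigr)+\sum_i w_i^2|\a_i-\b_i|^2\\
&=W\Bigl(2\sum_i w_i\langle\a_i,\b_i\rangle+1\Bigr),
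\end{align*}
where we used Lemma~\ref{lm:exchange} for $i\ne j$, and $|\a_i|^2+|\b_i|^2=2\langle\a_i,\b_i\rangle+|\a_i-\b_i|^2$ for $i=j$.
Therefore $\sum_i\varphi_{\a_i\b_i}(\fzero)=-4\sum_i w_i\langle\a_i,\b_i\rangle\le2$.
\end{proof}

Integrating over a compact set $U$, we see that for any $E\subseteq H$ and any compact sets $C_e\subseteq U$, $e\in E$,
\begin{equation}\label{eq:integrated}
\sum_{e\in E}\int_{C_e}\varphi_e(\x)\,d\x\le2\vol(U).
\end{equation}
Note that $\varphi_e$ is allowed to take negative values on $C_e$.

\section{Asymptotically optimal upper bound}
\label{sec:asymp}

Translate and scale the unit cube to $[-1,1]^k$, and let $t_e:=|e|/(2\sqrt k)$ be the length of $e$ as a fraction of the diagonal.
Theorem~\ref{thm:main} then asks for $\sum t_e^k\le200\cdot0.992^k$, summed over $H\setminus\{e_1,e_2\}$.
For $e=\a\b$, the parallelogram law gives $|\m_e|^2+kt_e^2=(|\a|^2+|\b|^2)/2\le k$, so
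\begin{equation}\label{eq:mid}
|\m_e|^2\le k(1-t_e^2),\qquad\text{while}\qquad\varphi_e(\x)=1-\frac{|\x-\m_e|^2}{kt_e^2}.
\end{equation}

We apply~\eqref{eq:integrated} with $U=[-1.24,1.24]^k$.
For $C_e$ we take a cube of half-side $1.25\,t_e$ centered at $\m_e$, and move it towards the origin if this is needed to guarantee that it fits in $U$.
The exponential saving is the ratio $1.24/1.25=0.992$.

\begin{lemma}\label{lm:cube}
Let $e$ be an edge in $[-1,1]^k$ with $t:=t_e\le\sqrt3/2$, and set
\[
h:=1.25\,t,\qquad\alpha:=\min\{1,\,1.24-h\},\qquad C_e:=\alpha\m_e+[-h,h]^k.
\]
Then $C_e\subseteq[-1.24,1.24]^k$, and the mean value of $\varphi_e$ on $C_e$ is at least $0.01$.
\end{lemma}
\begin{proof}
The inclusion holds because $\alpha>0$ and $\alpha+h\le1.24$.
The mean of $|\x-\m_e|^2$ on $C_e$ equals $kh^2/3+(1-\alpha)^2|\m_e|^2$.
By~\eqref{eq:mid}, the mean of $1-\varphi_e$ is therefore at most
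\[
\frac{25}{48}+\beta^2,\qquad\text{where}\quad\beta:=\frac{1-\alpha}{t}\sqrt{1-t^2}.
\]
If $\alpha=1$, then $\beta=0$.
Otherwise $(1-\alpha)/t=1.25-0.24/t>0$.
The Cauchy--Schwarz inequality gives $0.6\,t+0.8\sqrt{1-t^2}\le1$, that is, $\sqrt{1-t^2}\le1.25-0.75\,t$.
So, by the AM--GM inequality,
\[
\beta\le\Bigl(1.25-\frac{0.24}{t}\Bigr)(1.25-0.75\,t)=1.7425-\Bigl(0.9375\,t+\frac{0.3}{t}\Bigr)\le1.7425-2\sqrt{0.28125}<0.683.
\]
Finally, $25/48+0.683^2<0.99$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:mid}, $\varphi_e(\fzero)\ge2-1/t_e^2$, which exceeds $2/3$ when $t_e>\sqrt3/2$.
By Lemma~\ref{lm:density}, $H$ has at most two such edges.
Hence Lemma~\ref{lm:cube} applies to every $e\in H\setminus\{e_1,e_2\}$ and gives $\int_{C_e}\varphi_e\ge0.01\cdot(2.5\,t_e)^k$.
If a compact set $U$ contains all these cubes $C_e$, then~\eqref{eq:integrated} yields
\begin{equation}\label{eq:rest}
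\sum_{e\in H\setminus\{e_1,e_2\}}t_e^k\le\frac{200\vol(U)}{2.5^k}.
\end{equation}
For $U=[-1.24,1.24]^k$, the right-hand side is $200\cdot0.992^k$.
\end{proof}

\section{Exact upper bounds}
\label{sec:exact}

Both exact bounds come from other choices of sets in~\eqref{eq:integrated}.
For the first one we use the half-balls of~\cite[Section~2]{G}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We show that $S_k(H)\le2(k+2)(2r)^k$ whenever $X$ lies in a closed ball $U$ of radius $r$; for the unit cube, $r=\sqrt k/2$.
Let $U$ be centered at the origin, and for $e=\a\b\in H$ put
\[
C_e:=\{\x\in\R^k:\ |\x-\m_e|\le|e|/2,\ \langle\x-\m_e,\m_e\rangle\le0\}.
\]
Every $\x\in C_e$ has $|\x|^2\le|\m_e|^2+|e|^2/4=(|\a|^2+|\b|^2)/2\le r^2$, so $C_e\subseteq U$.
The set $C_e$ is half of the ball with diameter $e$, or all of it if $\m_e=\fzero$.
The mean of $|\x|^2$ on the unit ball is $k/(k+2)$, so the mean of $\varphi_e$ on $C_e$ is $2/(k+2)$.
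Dividing~\eqref{eq:integrated} by the volume of the unit ball, we obtain
\[
\sum_{e\in H}\frac{2}{k+2}\cdot\frac12\Bigl(\frac{|e|}{2}\Bigr)^k\le2r^k.\qedhere
\]
\end{proof}

For the second bound, Theorem~\ref{thm:main} is enough unless $e_1$ and $e_2$ are both almost as long as the diagonal.
In that case Lemma~\ref{lm:exchange} forces every other edge to lie very close to a vertex of the cube, and~\eqref{eq:rest} can be used with a much smaller set $U$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We keep the normalization of Section~\ref{sec:asymp}.
Let $\delta:=1-t_{e_2}^2$, and let $R$ be the left-hand side of~\eqref{eq:rest}.
Since $t_{e_2}^k\le1-\delta$, it is enough to prove that $R\le\delta$.
By Theorem~\ref{thm:main}, we may assume that $\delta<200\cdot0.992^k$.
Define $\varepsilon\ge0$ by $\varepsilon^4=16k^2\delta$.
The quantity $3200\,k^2\cdot0.992^k$ decreases for $k\ge4000$ and is below $6\cdot10^{-4}$ at $k=4000$, so $\varepsilon<0.2$.

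Write $e_1=\a\b$ and $e_2=\c\d$.
Both edges have squared length at least $4k(1-\delta)$, so $\langle\a,\b\rangle$ and $\langle\c,\d\rangle$ are at most $k(2\delta-1)$.
By Lemma~\ref{lm:exchange},
\[
|\a+\c|^2+|\b+\d|^2\le4k+2\langle\a,\b\rangle+2\langle\c,\d\rangle\le8k\delta.
\]
Let $e=\p\q$ be any other edge of $H$.
Add the inequalities of Lemma~\ref{lm:exchange} for the pairs $e_1,e$ and $e_2,e$, and apply the Cauchy--Schwarz inequality in $\R^{2k}$:
\[
2\langle\p,\q\rangle\ge\langle\a+\c,\p\rangle+\langle\b+\d,\q\rangle-\langle\a,\b\rangle-\langle\c,\d\rangle\ge-\sqrt{8k\delta}\cdot\sqrt{2k}+2k(1-2\delta).
\]
In coordinates, this gives
\[
\sum_{j=1}^k(1-p_jq_j)\le2k(\sqrt\delta+\delta)\le4k\sqrt\delta=\varepsilon^2,
\]
and every term of the sum is nonnegative.
Thus each coordinate $m_j$ of $\m_e$ satisfies $1\ge|m_j|\ge m_j^2\ge p_jq_j\ge1-\varepsilon$.
Moreover, $4kt_e^2=|\p-\q|^2\le2k-2\langle\p,\q\rangle\le2\varepsilon^2$, so in Lemma~\ref{lm:cube} we have $h\le\varepsilon<0.2$ and $\alpha=1$.
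It follows that $C_e$ is contained in
\[
U:=\{\x\in\R^k:\ 1-2\varepsilon\le|x_j|\le1+\varepsilon\ \text{ for all } j\},
\]
a set of volume $(6\varepsilon)^k$.
As $2.4\,\varepsilon<1/2$, inequality~\eqref{eq:rest} gives
\[
R\le200\,(2.4\,\varepsilon)^k\le200\cdot2^{4-k}\cdot2.4^4\cdot16k^2\delta\le\delta.\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Minimality of $S_2(H)$ was used only in Lemma~\ref{lm:exchange}.
Theorems~\ref{thm:main}, \ref{thm:linear} and~\ref{thm:exact} therefore hold for every cycle on which $S_2$ cannot be decreased by reversing a segment.
Such a cycle is reached by 2-opt local search from any starting cycle, although we make no claim about the number of steps.

The constant in Lemma~\ref{lm:density} is best possible.
Equality holds at the center of the cube for Example~\ref{ex:lower}, and also for four vertices of $[0,1]^3$ forming a regular tetrahedron, which is the example of~\cite{BCD} behind the value $2^{7/2}$ in Conjecture~\ref{conj:BM}.
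By contrast, the numbers $0.992$ and $4000$ come from our choice of cubes as test sets and were not optimized.
The conjecture remains open for $3\le k<4000$.

\begin{thebibliography}{9}

\bibitem{BCD}
J.~Balogh, F.~C.~Clemen and A.~Dumitrescu.
On a traveling salesman problem for points in the unit cube.
\emph{Algorithmica}, 2024. doi:10.1007/s00453-024-01257-w, arXiv:2310.02839.

\bibitem{B}
H.~F.~Blichfeldt.
The minimum value of quadratic forms, and the closest packing of spheres.
\emph{Math. Ann.}, 101:605--608, 1929.

\bibitem{BM}
B.~Bollob\'as and A.~Meir.
A travelling salesman problem in the $k$-dimensional unit cube.
\emph{Oper. Res. Lett.}, 11:19--21, 1992.

\bibitem{C}
G.~A.~Croes.
A method for solving traveling-salesman problems.
\emph{Oper. Res.}, 6:791--812, 1958.

\bibitem{DMT}
M.~D'Achille, F.~Mattesini and D.~Trevisan.
Concentration for random Euclidean combinatorial optimization.
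arXiv:2602.21851, 2026.

\bibitem{G}
A.~Gordeev.
Bollob\'as--Meir TSP conjecture holds asymptotically.
arXiv:2603.22010, 2026.

\bibitem{N}
D.~J.~Newman.
\emph{A Problem Seminar}.
Springer, New York, 1982.

\end{thebibliography}

\end{document}
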